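# Symmetric correlation integrals of all orders in subcubic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the GHP correlation integral, which restricts all pair distances within a $q$-tuple, can be evaluated exactly in two dimensions in $O(N^{7/3+\delta})$ expected operations for an event of $N$ particles. This holds at a given scale, for any $\delta>0$ and for all orders at once: $q$ enters only through the arithmetic of truncated power series. The count is reduced to a linear lattice equation whose rows and columns can be exchanged in bulk. Unbiased normalizations and cumulants, differential versions and projected energy correlators follow from the same computation.

## 1 Introduction

A correlation function of high order has too many arguments to be histogrammed. In practice it is integrated over all configurations below a given size, and the choice of "size" decides whether the measurement can be carried out. The natural choice is the diameter, the largest of all pair distances. It treats the particles symmetrically and defines the GHP correlation integral [1, 2]. Direct evaluation takes of order $N^q/q!$ steps.

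Eggers, Lipa, Carruthers and Buschbeck [3] avoided this cost by changing the observable. Their Star integral tests only the distances to one central particle and takes $N^2$ steps at any order. Unbiased estimators were supplied in Ref. [4].

The same problem has returned in jet physics, where projected energy correlators [5] are GHP integrals with energy weights. Present methods approximate the event by subjets [6], sum over all subsets in $N2^N$ steps [7], or pass to the Star geometry [8]. Reordering the nested sums [9] does not help when all pairs are tested. Clique counting by fast matrix multiplication [10] has an exponent of at least $2q/3$.

Related questions have been studied in computational geometry. The largest planar set of given diameter is found by splitting lens-shaped regions in two [11], and the best reported time for this is $N^{7/3+o(1)}$ [12]. These methods find one set by bipartite matching and do not count. Dynamic programs can count convex polygons [13] and can optimize over polygons of bounded diameter, the latter at a cost $O(N^6k)$ for $k$ enclosed points [14]. Approximations to the expected diameter of a random subset are given in Ref. [15].

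We shall show that in the plane the GHP counts of all orders are obtained exactly in

$$
O\Big(N\log N+\sum_{i=1}^N(1+n_i)^{4/3+\delta}\Big)\;=\;O(N^{7/3+\delta})
\tag{1}
$$

expected operations on power series, where $n_i$ is the number of neighbors of particle $i$ within the chosen scale. The exponent does not depend on $q$, and it lies below those of the exact counting methods above for every $q\ge4$. In the worst case it exceeds that of the Star algorithm by only $1/3+\delta$.

Section 2 reduces the count to a lattice recursion, and Section 3 solves that recursion in subquadratic time, which proves Eq. (1). Normalization, cumulants and differential versions are treated in Sections 4, 5 and 6.

## 2 The correlation integral

### 2.1 Basic concepts

An event $P$ consists of $N$ particles at positions $X_i=(x_i,y_i)$ in the Euclidean plane. Two particles are *near* if their distance is at most $\epsilon$, and *far* otherwise. A *cluster* is a set of particles, possibly empty, containing no far pair. The sphere count $n_i$ is the number of other particles near $i$.

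In terms of the inclusive density $\rho_q$, the unnormalized GHP moment is

$$
\xi_q(\epsilon)=\int\rho_q\prod_{i<j}\Theta_{ij}=\big\langle\hat\xi_q(P)\big\rangle .
\tag{2}
$$

Here $\Theta_{ij}$ equals 1 for a near pair and 0 otherwise, and $\hat\xi_q(P)$ is $q!$ times the number of clusters of $q$ particles.

We give each particle a weight $t_i$ and define

$$
Z(P)=\sum_{\text{clusters }S\subseteq P}\ \prod_{i\in S}t_i ,\qquad w_i\equiv1+t_i .
\tag{3}
$$

The weights may be numbers or truncated power series, provided the $w_i$ are invertible. For $t_i=u$ we have $Z=\sum_q\hat\xi_q\,u^q/q!$.

An *operation* is an addition, multiplication or inversion of weights, or an elementary exact computation with coordinates. For series truncated at order $q$, it takes $O(q^2)$ arithmetic steps by hand methods and $O(q\log q)$ by fast Fourier transform. The neighbor lists of all particles are found with a grid in $O(N\log N+\sum_in_i)$ operations [16].

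### 2.2 Reduction to lenses

A *lens* is the intersection of two closed disks of radius $\epsilon$ whose centers are a distance $\epsilon$ apart. One lens per pair of particles is the classical choice [11]. We need a bounded number per particle, and obtain them by sliding a disk along a line until it is about to lose a particle. A similar sliding argument is used in Ref. [12].

Consider the horizontal lines $y=\eta$, where $\eta$ is an integer multiple of $\epsilon/2$. If $|y_i-\eta|\le\epsilon$, the disk of radius $\epsilon$ around $X_i$ meets the line in a chord with right end

$$
r_i=x_i+\sqrt{\epsilon^2-(y_i-\eta)^2}.
$$

Order these particles by increasing $r_i$, breaking ties by label. Let $L(s,\eta)$ be the set of those which come after $s$ and lie within $\epsilon$ of both $X_s$ and the point $(r_s,\eta)$. This set lies in a lens and has at most $n_s$ members.

Say that a nonempty cluster *reaches* the line if some point of the line is within $\epsilon$ of all its particles. The chords then have a common point, so the first of their right ends, $r_s$, belongs to all of them. The cluster therefore consists of $s$ and a cluster in $L(s,\eta)$. Conversely, every set of this form is a cluster which reaches the line and has $s$ as its first particle.

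For a nonempty cluster $S$ with lowest ordinate $y_{\min}$, exactly one $\eta$ satisfies $\eta-\epsilon/2\le y_{\min}<\eta$. The cluster reaches this line, as two cases show:

- If $S$ has a particle on or above the line, its convex hull meets the line. Every point of the hull is within $\epsilon$ of all of $S$.
- Otherwise $S$ lies in a rectangle of width $\epsilon$ and height $\epsilon/2$ whose top side is on the line. The midpoint of that side is within $\epsilon/\sqrt2$ of all of $S$.

Define $Z^c(s,\eta)=Z\big(L(s,\eta)\cap\{y\ge c\}\big)$ if $y_s\ge c$, and $Z^c(s,\eta)=0$ otherwise. Then

$$
Z(P)=1+\sum_s t_s\sum_{\eta:\,|y_s-\eta|\le\epsilon}\Big[Z^{\eta-\epsilon/2}(s,\eta)-Z^{\eta}(s,\eta)\Big].
\tag{4}
$$

Indeed, a cluster occurs once for every line that it reaches. Its coefficient is 1 if $\eta-\epsilon/2\le y_{\min}<\eta$ and 0 otherwise. Equation (4) contains at most ten lens problems per particle.

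### 2.3 A recursion within the lens

Choose coordinates in which the centers of the lens are $(0,0)$ and $(\epsilon,0)$, so that $0\le x\le\epsilon$ throughout the lens. The particles with $y\ge0$ will be called *rows* $a_1,\dots,a_m$ and are ordered by increasing $x$. The others are *columns* $b_1,\dots,b_n$, ordered by decreasing $x$. We refer to these as the original orders.

Any two rows are near, as are any two columns [11]. To see this, take $(x,y)$ and $(x',y')$ in the same half, with $|y|\le|y'|$. Then $|y-y'|\le|y'|$ and $|x-x'|\le\max(x',\epsilon-x')$. Their distance is thus at most the distance of $(x',y')$ from one of the centers.

A column $b$ is near a row $a$ precisely when

$$
y_b\ge f_a(x_b),\qquad f_a(x)=y_a-\sqrt{\epsilon^2-(x-x_a)^2}.
\tag{5}
$$

The arcs $f_a$ are translates of one convex function. Hence $f_a-f_{a'}$ is increasing if $x_a<x_{a'}$ and constant if $x_a=x_{a'}$. This has the following consequence.

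> **(P)** There are no $i<i'$ and $j<j'$ such that $(a_i,b_j)$ and $(a_{i'},b_{j'})$ are near while $(a_i,b_{j'})$ and $(a_{i'},b_j)$ are far.

Otherwise $f_{a_i}-f_{a_{i'}}$ would be negative at $x_{b_j}$ and positive at $x_{b_{j'}}\le x_{b_j}$. Matrices avoiding such a pattern are known in graph theory as Slash-free [17].

Let $Z_{ij}$ be the sum (3) for the first $i$ rows together with the first $j$ columns. Clearly $Z_{i0}=w_{a_1}\cdots w_{a_i}$ and $Z_{0j}=w_{b_1}\cdots w_{b_j}$. With $a=a_i$ and $b=b_j$, we claim that

$$
Z_{ij}=
\begin{cases}
Z_{i-1,j}+Z_{i,j-1}-Z_{i-1,j-1}, & a,b\text{ far},\\[2pt]
w_aZ_{i-1,j}+w_bZ_{i,j-1}-w_aw_bZ_{i-1,j-1}, & a,b\text{ near}.
\end{cases}
\tag{6}
$$

To prove this, fix a cluster $S$ among the first $i-1$ rows and $j-1$ columns. Set $\chi=1$ if $S\cup\{a\}$ is a cluster and $\chi=0$ otherwise. Define $\chi'$ likewise for $b$, and set $\sigma=1$ if $a,b$ are near and $\sigma=0$ if they are far. Apart from the weight of $S$, the contributions of $S$ and its extensions by $a$ and $b$ to $Z_{i-1,j-1}$, $Z_{i,j-1}$, $Z_{i-1,j}$ and $Z_{ij}$ are

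$$
1,\qquad 1+\chi t_a,\qquad 1+\chi't_b,\qquad 1+\chi t_a+\chi't_b+\sigma\chi\chi't_at_b .
$$

For $\sigma=0$ these satisfy Eq. (6) identically. For $\sigma=1$ the two sides differ by $(1-\chi)(1-\chi')t_at_b$. If $\chi=\chi'=0$, then $S$ would contain an earlier column far from $a$ and an earlier row far from $b$. These two are near each other because $S$ is a cluster, which contradicts (P). Summing over $S$ gives Eq. (6).

Equations (4) and (6) already give a short deterministic algorithm with $O(N\log N+\sum_in_i^2)$ operations.

## 3 Fast solution of the recursion

### 3.1 Blocks

Only the corner value $Z_{mn}$ is wanted, and it can be reached without visiting most of the lattice. From now on we treat Eq. (6) as a linear system and do not require its values to count anything.

A *block* is a sequence of rows and a sequence of columns of the lens, in any order, with Eq. (6) imposed on every cell. To *solve* a block is to compute the values on its bottom and right edges from arbitrary given values on its top and left edges. A block cut along a lattice line is solved by solving the pieces in turn.

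Let $T_a$ be the shift across row $a$, and put $D_a^0=T_a-1$ and $D_a^1=T_a-w_a$, with the same notation for columns. The cell equation is

$$
D_a^\sigma D_b^\sigma Z=0,\qquad \sigma=0\ \text{(far)},\quad \sigma=1\ \text{(near)}.
\tag{7}
$$

Consider more generally a rectangular lattice on which cell $(k,l)$ carries the equation $(T_k-\alpha_k)(T_l-\beta_l)Z=0$, with invertible $\alpha_k$ and $\beta_l$. Its general solution is

$$
Z_{kl}=\alpha_1\cdots\alpha_k\,\beta_1\cdots\beta_l\,(\varphi_k+\psi_l),\qquad\varphi_0=0 .
\tag{8}
$$

The values along any monotone staircase between the first and last corners determine $\varphi$ and $\psi$, one new entry per step. They can therefore be *transported* to any other such staircase at a cost linear in the perimeter. In particular, a block whose cells are all near, or all far, is solved in linear time.

### 3.2 Exchange of rows and columns

For two rows of a block, write $a\preceq a'$ if every column of the block that is far from $a$ is also far from $a'$. Define $\preceq$ for columns in the same way.

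> **Exchange rule.** Let the rows of a block be divided into subsequences $G$ and $H$, and consider two interleavings of them. Suppose that $a\preceq a'$ for every pair $a\in G$, $a'\in H$ whose relative order differs between the two. Then solving the block in the first order reduces to solving it in the second, at an extra cost linear in the number of rows. The same holds for columns.

An interleaving is a staircase in an auxiliary lattice with sides $G$ and $H$. On this lattice we impose

$$
D_a^1D_{a'}^0Z=0,\qquad a\in G,\ a'\in H,
\tag{9}
$$

which is of the type solved by Eq. (8). The prescription is to transport the left edge of the block to the second staircase, solve the reordered block, and transport its right edge back. The staircases share their end points, so the top and bottom edges are unaffected.

To justify this, deform one staircase into the other by flipping the squares between them one at a time. Each flip exchanges two adjacent rows with $a\preceq a'$. Since transports compose, it suffices to treat one flip.

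Take a solution in the old order. On each vertical lattice line, define the new intermediate value by Eq. (9). Each column $b$ then gives a cube with edges $a,a',b$, and three face expressions, each defined on two opposite faces:

$$
R=D_a^1D_{a'}^0Z,\qquad E=D_a^\sigma D_b^\sigma Z,\qquad E'=D_{a'}^{\sigma'}D_b^{\sigma'}Z .
$$

By construction $R$ vanishes on both of its faces. The old cell equations say that $E$ and $E'$ vanish on one face each. The new cell equations are their vanishing on the opposite faces.

Suppose two face expressions share a factor, so that they have the form $ABZ$ and $ACZ$, with $A,B,C$ acting in the three directions. Then $C(ABZ)=B(ACZ)$. If $ACZ$ vanishes on both of its faces, it follows that the two values of $ABZ$ are invertible multiples of one another. If one of them vanishes, so does the other.

The condition $a\preceq a'$ excludes $(\sigma,\sigma')=(0,1)$, and the remaining cases are:

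| $(\sigma,\sigma')$ | Shared factors |
|---|---|
| $(1,0)$ | $R$ shares $D_a^1$ with $E$, and $D_{a'}^0$ with $E'$ |
| $(1,1)$ | $R$ shares $D_a^1$ with $E$, and $E$ shares $D_b^1$ with $E'$ |
| $(0,0)$ | $R$ shares $D_{a'}^0$ with $E'$, and $E'$ shares $D_b^0$ with $E$ |

In each case $E$ and $E'$ vanish on both faces. The new values thus form the unique solution of the reordered block with the transported input, which proves the rule. This is an instance of the consistency around a cube familiar from discrete integrable systems [18].

We need two applications, both of linear cost.

**Removal.** A row near all columns of a block is $\preceq$ every row. A row far from all columns is $\succeq$ every row. Two uses of the exchange rule move these rows to the end, where Eq. (8) disposes of them.

**Pivoting.** Let $\ell$ be any row of the lens. Take a block whose columns are in the original order and whose rows all come no earlier than $\ell$, or all no later. Let $G$ consist of its columns near $\ell$ and $H$ of those far from $\ell$. Then $G$ and $H$ can be separated, each keeping its own order:

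- Suppose the rows come no earlier than $\ell$, and $b\in G$ precedes $b'\in H$. By (P), no row of the block is far from $b$ and near $b'$. Hence $b\preceq b'$, and all of $H$ can be moved in front of $G$.
- Suppose the rows come no later than $\ell$, and $b'\in H$ precedes $b\in G$. Again (P) gives $b\preceq b'$, and all of $G$ can be moved in front of $H$.

### 3.3 Subdivision of the lens

We now combine these moves with random sampling [19] and the two-stage scheme used to count incidences of points and curves [20].

A *trapezoid* is a region $\{x\in J,\ f_a(x)\le y<f_{a'}(x)\}$, where $J$ is an interval or a point and either bound on $y$ may be absent. A row *cuts* a trapezoid if the trapezoid contains points below its arc and also points on or above it. By Eq. (5), a row that does not cut it is near all the columns inside, or far from all of them.

Given a sample of $p$ rows, divide the strip $0\le x\le\epsilon$ according to the side on which a point lies of each sample arc. Divide each region further by vertical lines where its floor or ceiling changes. Two distinct arcs cross at most once, so this gives at most $M=O(p^2)$ trapezoids. None is cut by a sample row.

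Cutting is a semialgebraic relation of fixed complexity and so has bounded Vapnik–Chervonenkis dimension. The net theorem [19] therefore gives the following. If $p=O(r\log r)$ rows are drawn at random from $\mu$ rows, then with probability at least $1/2$ every trapezoid cut by more than $\mu/r$ rows is cut by a sample row. In that case each of our trapezoids is cut by at most $\mu/r$ rows. For constant $r$ we can test this in $O(\mu)$ operations and redraw if necessary. We fix $r$ so large that $M\le r^{2+\delta}$.

Start from a block in the original order, with $m$ rows and $n$ columns, both at most $K$. We build a tree whose root holds all these rows and columns. At each node we sample its rows as above, taking all of them if there are at most $p$. Each trapezoid gives a child, holding those columns of the node that lie inside it and those rows of the node that cut it. At depth $h$ there are at most $M^h$ nodes. Each has at most $m/r^h$ rows, and their column sets are disjoint.

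A *task* at a node is to solve a block made of all its columns and an interval of its rows, both in the original order. It is carried out in three steps.

1. Cut the interval just after each sample row it contains. Every piece now lies on one side of every sample row.
2. In each piece, pivot on the first sample row and cut between the two groups of columns. Pivot each group on the second sample row, and so on. The columns of a final group lie in one region and are still ordered by $x$, so further cuts separate them by trapezoid.
3. In each resulting block, remove the rows that do not cut the trapezoid. What remains, if not empty, is a task at the corresponding child.

Since $p$ and $M$ are constants, the cost apart from the child tasks is linear in the size of the interval plus the number of columns.

The tasks at one node have disjoint row intervals. Each sample row therefore splits at most one of them, and each piece passes at most one task to a given child. By induction, a node at depth $h$ receives at most $1+hp$ tasks. The expected work at depth $h$, including construction of the tree, is thus

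$$
O\big(m\,r^{(1+\delta)h}+(1+h)\,n\big).
\tag{10}
$$

No rows remain beyond depth $\log_rm$. Summing Eq. (10), the block is solved in $O(m^{2+\delta}+n\log^2K)$ expected operations.

A half-turn about the center of the lens interchanges rows and columns together with their ordering conventions. The same block can therefore also be solved in

$$
O(n^{2+\delta}+m\log^2K)
\tag{11}
$$

expected operations.

For a full lens of $K$ particles we use both versions. Follow the first tree only down to depth $h=\lceil\frac13\log_rK\rceil$, which by Eq. (10) costs $O(K^{(4+\delta)/3})$. There are then $O(K^{(2+\delta)/3})$ nodes, each with at most $K^{2/3}$ rows and $O(\log K)$ tasks.

Divide the columns of each node into consecutive batches of $\lceil K^{1/3}\rceil$, the last possibly shorter. This gives $O(K^{(2+\delta)/3})$ batches in all. By Eq. (11), one batch of one task costs $O(K^{(2+\delta)/3})$. The total for the lens is

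$$
O\big(K^{(4+2\delta)/3}\log K\big)=O(K^{4/3+\delta}).
\tag{12}
$$

Each lens problem of particle $s$ in Eq. (4) has $K\le n_s$, so Eq. (1) follows.

Several consequences deserve mention.

1. The answer is always exact, since sampling affects only the running time. For $t_i=u$ all series have integer coefficients, and the work may be done modulo any integer larger than $N^q$.

2. The result applies to rapidity and azimuth for $\epsilon<2\pi/3$. Take $x$ to be the azimuth and unroll the cylinder. Two neighbors of a particle differ in $x$ by at most $2\epsilon<2\pi-\epsilon$, so they are near on the cylinder exactly when they are near in the plane. Equation (4) then holds with $s$ running over one period.

3. The cumulative projected $q$-point energy correlator [5] sums $z_{i_1}\cdots z_{i_q}$ over tuples of diameter at most $\epsilon$, with repetitions allowed. It is $q!$ times the coefficient of $u^q$ in $Z$ for $w_i=e^{uz_i}$, because $\prod_{i\in S}(e^{uz_i}-1)$ generates the tuples whose set of entries is $S$.

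4. For noninteger order $\nu>0$, a cluster $S$ has the weight $\sum_{U\subseteq S}(-1)^{|S|-|U|}z_U^\nu$, where $z_U=\sum_{i\in U}z_i$ [7]. Put $k=\lceil\nu\rceil$ and $w_i=e^{-vz_i}$, so that $Z=\sum_S\sum_{U\subseteq S}(-1)^{|S|-|U|}e^{-vz_U}$. Integrating term by term gives the cumulative correlator
$$
\Sigma^{[\nu]}(\epsilon)=\frac1{\Gamma(k-\nu)}\int_0^\infty dv\;v^{k-\nu-1}\,(-\partial_v)^kZ .
\tag{13}
$$
The sum over $2^N$ subsets is replaced by one quadrature. Each value of the integrand costs (1), with series of order $k$.

## 4 Normalization by event mixing

The normalized moment is $F_q=\xi_q/\xi_q^{\rm norm}$, where $\xi_q^{\rm norm}$ is the integral (2) with $\rho_q$ replaced by a product of $q$ factors $\rho_1$. An unbiased estimate requires the $q$ particles to come from different events [4]. This restriction cannot be expressed by single-particle weights, but inclusion and exclusion removes the difficulty.

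Divide the sample of $N_{\rm ev}$ independent, identically distributed events into groups of $q$. For a subset $\mathcal E$ of one group, let $P_{\mathcal E}$ be the superposition of its events, and define

$$
\hat\xi_q^{\rm norm}=\frac1{q!}\sum_{\mathcal E\ne\emptyset}(-1)^{q-|\mathcal E|}\,\hat\xi_q(P_{\mathcal E}).
\tag{14}
$$

A tuple drawn from exactly $k$ events enters the sum with coefficient $\sum_j\binom{q-k}{j-k}(-1)^{q-j}$. This is 1 for $k=q$ and 0 otherwise. Each of the $q!$ assignments of distinct events to the $q$ places has mean $\xi_q^{\rm norm}$, so Eq. (14) is unbiased.

Each group needs $2^q-1$ evaluations of $Z$ on at most $qN$ particles, where $N$ is now the largest multiplicity. The total cost is $O(2^qq^{4/3+\delta}N_{\rm ev}N^{7/3+\delta})$ expected operations. It is linear in the sample size, and the order again stays out of the exponent of $N$.

## 5 Cumulants

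### 5.1 Definition and estimator

The cumulant density is the sum over partitions $\pi$ of the $q$ arguments,

$$
C_q=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\rho_{|B|},
$$

and its GHP integral is ${\rm f}_q=\int C_q\prod_{i<j}\Theta_{ij}$. The counts already made for Eq. (14) also give

$$
\hat{\rm f}_q=\sum_{\mathcal E\ne\emptyset}\frac{(-1)^{|\mathcal E|-1}}{|\mathcal E|}\,\hat\xi_q(P_{\mathcal E}).
\tag{15}
$$

Here a tuple drawn from exactly $k$ events has the coefficient

$$
c_k=\sum_{j=k}^q\binom{q-k}{j-k}\frac{(-1)^{j-1}}j
=(-1)^{k-1}\!\int_0^1\!v^{k-1}(1-v)^{q-k}dv
=\frac{(-1)^{k-1}(k-1)!}{q^{[k]}},
\tag{16}
$$

with $q^{[k]}=q!/(q-k)!$. A partition into $k$ parts arises from $q^{[k]}$ assignments of events to places, and each has mean density $\prod_B\rho_{|B|}$. Hence $\langle\hat{\rm f}_q\rangle={\rm f}_q$. Equation (15) is a $k$-statistic of the kind used in Ref. [4], arranged so that no tuples need to be listed.

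### 5.2 Statistical errors

Different groups are independent, so errors can always be estimated from the scatter between them. For Poisson events they can be given exactly.

Let $\hat{\rm f}_q[g]$ be the estimator with $\prod\Theta_{ij}$ replaced by a bounded symmetric function $g$. The particles of a group, labeled by their events, form a single Poisson process. The estimator is the sum of the kernel $c_k\,g$ over tuples of distinct particles.

Fix all labels but one, and suppose they take $k$ distinct values. Summing the coefficient over the remaining label gives $kc_k+(q-k)c_{k+1}=0$. The kernel thus integrates to zero in each argument, so the tuple sum is a multiple Wiener–Itô integral of order $q$.

The covariance of two such integrals with symmetric kernels is $q!$ times the integral of the product of the kernels [21]. Averaging over $N_{\rm ev}/q$ groups, we find

$$
{\rm cov}\big(\hat{\rm f}_q[g],\hat{\rm f}_q[g']\big)=\frac{q\,q!\,\gamma_q}{N_{\rm ev}}\int gg'\,\rho_1\cdots\rho_1,
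\qquad
\gamma_q=\sum_{k=1}^q\left\{{q\atop k}\right\}\frac{[(k-1)!]^2}{q^{[k]}} .
\tag{17}
$$

The braces denote Stirling numbers of the second kind, and $\gamma_2,\gamma_3,\gamma_4=1,\ 3/2,\ 10/3$. The variance of the GHP cumulant is therefore proportional to $\xi_q^{\rm norm}$. The large alternating terms in Eq. (15) introduce no higher powers of the multiplicity.

## 6 Differential versions

The tuples with diameter in $(\epsilon_{l-1},\epsilon_l]$ are counted by the difference of two evaluations of $Z$. Differential moments, normalizations and cumulants thus cost one evaluation per bin edge for each event or superposition.

Binning can also be avoided. Suppose all pair distances are distinct, as they are after a generic infinitesimal displacement. Every set of two or more particles then has a unique longest pair $s,s'$. Its other members form a cluster, at scale $\epsilon=|X_s-X_{s'}|$, in the lens with centers $X_s$ and $X_{s'}$. Conversely, any such cluster can be joined to the pair. At this scale $Z$ therefore jumps by

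$$
\Delta Z_{ss'}=t_st_{s'}\,Z(L_{ss'}),
\tag{18}
$$

where $L_{ss'}$ is the set of other particles in that lens.

These forms have two useful properties.

- By Eqs. (12) and (18), the complete unbinned distribution of the diameter, for all orders, is obtained in $O(N^{10/3+\delta})$ expected operations.
- Different bins correspond to symmetric functions $g,g'$ with $gg'=0$. By Eq. (17), their cumulant estimates are exactly uncorrelated for Poisson events.

## 7 Conclusion

In two dimensions, the symmetric definition of cluster size is compatible with fast, exact measurement at high order. A bounded number of lenses per particle accounts for all clusters. The counts within each lens obey a linear lattice equation, and the exchange rule solves that equation in subquadratic time. The resulting bound $O(N^{7/3+\delta})$ carries over to energy weights and, with a factor depending only on $q$, to unbiased normalizations and cumulants.

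Some limitations remain. The Star integral is still cheaper and works in any dimension, whereas our argument is planar. The constants in Section 3.3 grow as $\delta$ decreases, so at present multiplicities the direct use of Eqs. (4) and (6) is likely to be preferable. We report no timings, and have not analyzed floating-point cancellations or the quadrature error in Eq. (13). Whether the exponent $7/3$ can be brought down to 2 is left open.
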